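\documentclass[aps,prd,onecolumn,showkeys]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\d{{\mathrm{d}}}
\begin{document}
\title{Skyrme black holes of large baryon number and the isolated horizon conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static, spherically symmetric Skyrme black holes analytically.
For large baryon number $B$ we determine the region of existence, with sharp
constants, in the plane of the gravitational coupling $\alpha$ and the horizon
radius $x_h$. Its boundary is asymptotically
$(Bx_h/4Kp_*)^2+\alpha B^2\ln B/4K^2=1$, where $K$ and $p_*$ are pure numbers.
There are at least two black holes inside and none outside. The critical
coupling therefore decays like $1/(B^2\ln B)$, rather than like $1/B^2$ as
suggested by numerical work. We also find the surface gravity and the horizon
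mass, and show that the curves belonging to two different branches cross. Hence
the ordering conjecture of the isolated horizon bound state model fails for
every numbering of the branches.
\end{abstract}
\keywords{Black holes, isolated horizons, skyrmions}
\maketitle

\section{Introduction}

Ashtekar, Corichi and Sudarsky \cite{ACS} (see also \cite{CNS}) modelled a hairy
black hole as a bare black hole bound to a soliton. They predicted that the
surface gravity curves of different branches of solutions never meet, and that
both surface gravity and horizon mass decrease from one branch to the next. The
model has been tested numerically in several theories \cite{HKK,CNSa}. Nielsen
\cite{Nielsen} tested five of its predictions on Skyrme black holes
\cite{LM,DHS,BC}, for baryon numbers $B\le3$ and coupling $\alpha=0.001$. Four
held. The ordering held among the stable branches and was reversed among the
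unstable ones. This left open what happens for other parameters, and whether
renumbering the branches would restore the conjecture.

To settle this one has to know where the solutions exist. Numerically they fill
a bounded region of couplings and radii, and the largest coupling is roughly
$0.04/B^2$ for low $B$ \cite{BC,VG,PP}. There are perturbative arguments for
existence at small parameters \cite{KT,Bizon} and heuristic explanations of the
bounds \cite{Bizon,DG}. Large $B$ has been treated approximately, with rational
maps in the presence of gravity \cite{PP}, and for flat space hedgehogs by
replacing $\sin^2\chi$ with its mean value \cite{FS}. We know of no earlier
rigorous determination of the region.

Here we find the region, the surface gravity and the horizon mass as
$B\to\infty$. The Skyrme angle then rotates rapidly and has an adiabatic
invariant. Each decade of radius between $1/B$ and $1$, in Skyrme units, changes
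the squared lapse by the same amount, of order $\alpha B^2$. This produces a
factor $\ln B$. The same factor makes the branch of a heavy Skyrmion long enough
to cross a branch with $B=1$.

We use the variables and the Riccati bound that Breitenlohner, Forg\'acs and
Maison introduced for the Einstein-Yang-Mills equations \cite{BFM}, and our
shooting argument is modelled on \cite{BFM,SWY}. Identities for the radial
pressure were used in \cite{NQS}. The appearance of the Yang-Mills equation in a
small Skyrme core is known \cite{BC,HPRS}, and action variables are classical
\cite{Arnold}.

Section~\ref{sec:eq} sets up the equations and some general estimates.
Section~\ref{sec:conj} recalls the conjectures. Section~\ref{sec:res} states the
results, applies them to the conjectures and proves them. The letters $C$ and
$c$ denote positive constants that may change from line to line. In arguments
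about a sequence of solutions they may depend on the sequence, but not on its
index.

\section{Static Field Equations}\label{sec:eq}

\subsection{Equations and horizon data}

We use the hedgehog ansatz and the coupling constants $f,g$ of \cite{Nielsen}.
The metric is $-A^2N\,\d t^2+N^{-1}\d r^2+r^2\d\Omega^2$. Put $x=fgr$ and
$\alpha=4\pi Gf^2>0$, call the Skyrme angle $F$, and write
\[
s=\sin F,\qquad u=x^2+2s^2,\qquad V=2s^2+\frac{s^4}{x^2},\qquad q=\sqrt u\,F' .
\]
The field equations are
\begin{equation}\label{field}
(xN)'=1-\alpha(Nq^2+V),\qquad \frac{A'}{A}=\frac{\alpha q^2}{x},\qquad
(ANuF')'=A\sin2F\Big(1+NF'^2+\frac{s^2}{x^2}\Big).
\end{equation}
With subscripts $F$ and $x$ for partial derivatives, they imply
\begin{equation}\label{flux}
(xAN)'=A(1-\alpha V),\qquad (ANq)'=\frac{AV_F}{2\sqrt u}-\frac xu\,ANq .
\end{equation}

A \emph{regular solution} is a $C^2$ solution on an interval $[x_h,X)$, $x_h>0$,
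with $F$ not constant, $A>0$, $N(x_h)=0$ and $N>0$ for $x>x_h$. Then $N<1$ and
$A$ is nondecreasing. A subscript $h$ denotes a horizon value. The symmetries
$F\to-F$ and $F\to F+\pi$ let us assume $a:=F(x_h)\in[0,\pi/2]$.

A \emph{black hole} is a regular solution on $[x_h,\infty)$ with finite mass,
$A(\infty)<\infty$ and $F(\infty)\in\pi\mathbb Z$. Its baryon number is
$B=|F(\infty)|/\pi$. The profile in \cite{Nielsen} is $\chi=\pm(F(\infty)-F)$,
and $B$ is the integer used there to label the solutions. We call a black hole
\emph{monotone} if $F'>0$. This is not assumed unless stated.

Set $\nu=\sqrt N$, $S=A\nu$, $U=\nu q$ and $Q=U^2-V$. The radial pressure is
proportional to $Q/x^2$. Differentiation gives
\begin{gather}
\frac{xS'}{S}=\frac{1-N+\alpha Q}{2N},\qquad
Q'=-2\Big(\frac xu+\frac{S'}S\Big)U^2+\frac{2s^4}{x^3},\label{Q}\\
\big[xA(1-N+\alpha Q)\big]'=2\alpha A\Big(2s^2NF'^2+\frac{s^4}{x^2}\Big).\label{komar}
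\end{gather}

\begin{lemma}\label{l:nondeg}
Every regular solution has $S'\ge0$ and $\alpha V_h<1$.
\end{lemma}
\begin{proof}
At the horizon $1+\alpha Q=1-\alpha V_h=x_hN'(x_h)\ge0$. So \eqref{Q} and
\eqref{komar} give $S'\ge0$. By \eqref{Q} the nonnegative function
\[
Q+2+x^{-2}=U^2+\cos^2F\,\big[2+(1+s^2)/x^2\big]
\]
is then nonincreasing. If $\alpha V_h=1$, then $N'(x_h)=0$ and the Skyrme
equation gives $\sin2a=0$. As $V_h\ne0$, we get $a=\pi/2$. The displayed function
then vanishes identically, and $F$ is constant.
\end{proof}

Thus $\tau=\int_{x_h}^x\d x/(x\nu)$ is finite, and $\tau\ge\ln(x/x_h)$. Let a dot
denote $\d/\d\tau$ and put $\sigma=\nu+\dot S/S$. The equations become
\begin{equation}\label{tau}
\begin{gathered}
\dot x=x\nu,\qquad \dot F=\frac{xU}{\sqrt u},\qquad
\dot\nu=\tfrac12\big(1-\nu^2-\alpha U^2-\alpha V\big),\\
\dot U=\frac{xV_F}{2\sqrt u}-\Big(\sigma-\nu+\frac{\nu x^2}{u}\Big)U,\qquad
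\dot\sigma=1-\sigma^2+2\alpha s^2\Big(\frac{U^2}{u}-1\Big),
\end{gathered}
\end{equation}
with the constraint
\begin{equation}\label{constraint}
2\sigma\nu=1+\nu^2+\alpha Q,\qquad\text{equivalently}\qquad
\dot\nu=\sigma\nu-\nu^2-\alpha U^2 .
\end{equation}
At $\tau=0$ we have $x=x_h$, $F=a$ and $\nu=U=\sigma-1/\tau=0$.

The integrating factors $\tau$ for $U$ and $\tau^2$ for $\sigma-1/\tau$ turn
\eqref{tau} into a Volterra system with bounded kernels. For every $(x_h,a)$ it
has a unique smooth local solution, which depends continuously on the data. The
difference $Z$ of the two sides of the constraint obeys
$\dot Z=-(\sigma+\nu)Z$, and so vanishes. The functions $x$, $F$ and $N$ are even
in $\tau$. They are therefore smooth functions of $x$ when $\alpha V_h<1$. The
angle $F$ is constant exactly when $a=0$ or $a=\pi/2$.

\subsection{General bounds}

For a regular solution $\sigma\ge\nu$, $\dot\nu\le(1-\nu^2)/2$ and
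\[
\dot\sigma+\dot\nu\le1-\sigma^2+\sigma\nu-\nu^2\le1-(\sigma+\nu)^2/4 .
\]
Comparison, followed by \eqref{constraint}, gives
\begin{equation}\label{ric}
\nu\le\tanh\frac\tau2,\qquad \sigma+\nu\le2\coth\frac\tau2,\qquad \alpha Q\le3,\qquad
\nu\ge\frac{1+\alpha Q}{12}\quad\text{for }x\ge2x_h .
\end{equation}

\begin{lemma}\label{l:tail}
(i) For a regular solution, $xQ$ is nonincreasing on $x\ge\sqrt2$. In particular
$Q\ge0$ between $\sqrt2$ and any later zero of $s$. A black hole has
$x_h<\sqrt2$ and $Q\ge0$ on $[\sqrt2,\infty)$.

(ii) Let $x_h<\sqrt2$ and $Q\ge0$ on $[x,X)$, where $3\le x<X\le\infty$. Then
\begin{equation}\label{tail}
\int_x^X|F'|\le24\sqrt{Q(x)},\qquad \ln\frac{A(X)}{A(x)}\le144\,\alpha Q(x).
\end{equation}
If $X=\infty$, the mass is finite and $Q\to0$.
\end{lemma}
\begin{proof}
By \eqref{Q},
\[
(xQ)'\le-\frac{x^2-2s^2}{u}\,U^2-s^2\Big(2-\frac{s^2}{x^2}\Big).
\]
This is at most $0$ for $x\ge\sqrt2$, and at most $-(U^2+V)/3$ for $x\ge2$.
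Finite mass makes $Q$ integrable, so a black hole cannot have $Q<0$ at any
$x\ge\sqrt2$. Since $Q_h=-V_h<0$, this proves (i). The last sentence of (ii)
also follows.

In (ii) we have $\nu\ge1/12$ and $2s^4\le V\le U^2$. Hence
$-Q'\ge U^2/x\ge\sqrt Q\,|F'|/12$ and $q^2\le144U^2$. Integration gives
\eqref{tail}.
\end{proof}

Now take a regular solution on $[x_h,\infty)$ and a $\tau$-interval $I$ of length
one. On $I$ the radius changes by at most a factor $e$, and the equation for
$\dot\nu$ gives $\alpha\int_I(U^2+V)\,\d\tau\le3$. So $V\le3/\alpha$ somewhere in
$I$. Since $|\dot F|\le|U|$ and $|s\dot F|\le x|U|$, we obtain
\begin{equation}\label{unit}
\int_I|s\dot F|\,\d\tau\le\frac{Cx}{\sqrt\alpha},\qquad
s^2\le C\min\Big(\frac1\alpha,\frac{x}{\sqrt\alpha}\Big)\qquad\text{on }I.
\end{equation}
A black hole with $B\ge1$ passes through $s^2=1$. It therefore has
$\alpha\le\alpha_1$, for a universal constant $\alpha_1$ which we take to be at
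least $1$. Put
\[
x_0=\max(2x_h,4\sqrt\alpha),\qquad X_0=4\sqrt{\alpha_1}.
\]

Call a regular solution on $[x_h,\infty)$ \emph{tame} if $x_h<\sqrt2$,
$\alpha\le\alpha_1$ and $\alpha Q\ge-1/2$ for $x\ge x_0$. Then $x_0\le X_0$, and
by \eqref{ric}
\begin{equation}\label{tame}
\nu\ge1/24,\qquad \alpha q^2\le C\qquad\text{for }x\ge x_0 .
\end{equation}
If $\alpha\le1/8$, then $\alpha V<1/2$ for $x\ge4\sqrt\alpha$. By
\eqref{constraint} and \eqref{ric}, a solution with $x_h<\sqrt2$ that is regular
at such a radius then continues to infinity and is tame. If $\alpha>1/8$, then
$x_0>\sqrt2$ and Lemma~\ref{l:tail} applies to black holes. Thus every black hole
with $B\ge1$ is tame.

When $4\sqrt\alpha\le x_h<\sqrt2$, we have $\alpha V<1/2$ everywhere and every
$a\in(0,\pi/2)$ gives a tame solution. In this case \eqref{flux} yields
$xAN\ge\frac12\int_{x_h}^xA$ and $|ANq|\le Cx_h^{-2}\int_{x_h}^xA$. Hence
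\begin{equation}\label{near}
|q|\le Cx/x_h^2\qquad\text{if }4\sqrt\alpha\le x_h<\sqrt2 .
\end{equation}

\subsection{Action and angle}

Define
\[
L(x)=\int_0^\pi\!\sqrt{x^2+2\sin^2\phi}\;\d\phi,\qquad
\theta(x,F)=\frac1L\int_0^F\!\sqrt{x^2+2\sin^2\phi}\;\d\phi,\qquad J=LANq=LSU .
\]
Then $L(0)^2=8$, $|\theta-F/\pi|\le1$ and $J(x_h)=0$. Along a solution
\begin{equation}\label{thetaA}
\theta'=\frac{J}{ANL^2}+\theta_x,\qquad (A^2)'=\frac{2\alpha J^2}{xL^2N^2}.
\end{equation}
The function $D=L^2\theta_x$ is $\pi$-periodic in $F$, and
\begin{equation}\label{omega}
|\theta_x|+\frac{|D|}{x}+|D_x|\le\omega(x):=C\,\frac{\ln(e+1/x)}{1+x^2}.
\end{equation}
For $x\le1$ this follows by differentiating under the integral, since
$\int_0^\pi u^{-1/2}\d F\le C\ln(e/x)$. For $x\ge1$ it holds because $\theta$ is
a smooth function of $x^{-2}\in[0,1]$. The weight $\omega$ is decreasing and
integrable, and $x\omega$ and $\theta_x$ are bounded.

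\begin{lemma}\label{l:J}
For every regular solution and $x_h\le x_1\le x_2$,
\begin{equation}\label{Jint}
\Big|J(x_2)-J(x_1)-\int_{x_1}^{x_2}\frac{LAV_F}{2\sqrt u}\,\d x\Big|\le CA(x_2),
\end{equation}
and consequently
\begin{equation}\label{J}
|J(x_2)-J(x_1)|\le CA(x_2)\,(x_1^{-1}+x_2).
\end{equation}
\end{lemma}
\begin{proof}
Put $\tilde J=J+AND$. Since $D_F=\sqrt u\,(Lx/u-L')$, the terms linear in $q$
cancel when $\tilde J$ is differentiated with \eqref{flux}. What remains is
\begin{equation}\label{Jt}
\tilde J'=\frac{LAV_F}{2\sqrt u}+AND_x+A(1-N-\alpha V)\frac Dx .
\end{equation}
The first field equation gives $\alpha\int_{x_h}^xV\le x$. As $\omega$ decreases,
integration by parts shows that $\alpha\int V\omega\le\int_0^\infty\omega$. This
proves \eqref{Jint}. Finally $L|s|\le\pi\sqrt u$, so the integrand in
\eqref{Jint} is at most $2\pi A(1+x^{-2})$ in modulus.
\end{proof}

\section{Isolated Horizon Conjectures}\label{sec:conj}

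\subsection{Surface gravity}

With the static Killing field normalized at infinity, the surface gravity of a
horizon of radius $r_\triangle=x_h/(fg)$ is $\kappa=\beta/(2r_\triangle)$, where
\begin{equation}\label{beta}
\beta=\frac{A_h}{A(\infty)}\,(1-\alpha V_h).
\end{equation}
The Schwarzschild solution has $\beta=1$.

\subsection{Horizon mass and the conjectures}

The conjectures concern branches of solutions parametrized by the horizon radius.
These are numbered $n=1,2,\dots$, with $n=0$ for Schwarzschild. The horizon mass
on a branch is \cite{ACS}
\begin{equation}\label{Mh}
M^{(n)}_\triangle(r_\triangle)=\frac1{2G}\int_0^{r_\triangle}\beta^{(n)}(r)\,\d r ,
\end{equation}
and the binding energy is $E_{\rm bind}=M^{(n)}_\triangle-M^{(0)}_\triangle$. The
five predictions tested in \cite{Nielsen} are the following, for $n\ge1$.
\begin{enumerate}
\item[\bf 1.] $M_\triangle^{(n)}<M_\triangle^{(0)}$ at each radius.
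\item[\bf 2.] $\kappa^{(n)}<\kappa^{(0)}$ at each radius.
\item[\bf 3.] At each radius, $M_\triangle^{(n)}$ and $\kappa^{(n)}$ decrease as $n$ grows.
\item[\bf 4.] $\beta^{(n)}<1$.
\item[\bf 5.] $M_\triangle^{(n)}$ starts from zero and increases with the radius.
\end{enumerate}

Fix $\alpha$, $x_h$ and $B$. Among the monotone black holes, we call the one with
least $a$ the \emph{lower} solution and the one with greatest $a$ the
\emph{upper} solution. In the numerical picture these are the stable and the
unstable solution, numbered $n=2B-1$ and $n=2B$ in \cite{Nielsen}. We mark their
quantities by superscripts $-$ and $+$. Stability plays no part in our proofs.

\section{Results}\label{sec:res}

\subsection{Statements}

Two pure numbers enter. The first is
\[
K=\int_0^\infty\frac{\d x}{L(x)^2},\qquad \frac1{2\pi}\le K\le\frac1{4\sqrt2}.
\]
The bounds follow from $\pi^2x^2+8\le L^2\le\pi^2(x^2+1)$.

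For the second, let $\Phi$ be the function of period $2$ that equals
$W^2(2-W)^2/4$ on $[0,2]$. Consider
\begin{equation}\label{core}
\Big(1-\frac1z\Big)\frac{\d W}{\d z}=P,\qquad \frac{\d P}{\d z}=\frac{\Phi'(W)}{z^2},
\qquad W(1)=W_0\in[0,1],\quad P(1)=0 .
\end{equation}
This is the Yang-Mills equation on Schwarzschild, continued by reflection
whenever the field reaches a vacuum value. The derivative $\d W/\d z$ is a
weighted average of the Lipschitz function $\Phi'(W)$ over $[1,z]$. So the
solution is unique and global, and $p(W_0)=\lim_{z\to\infty}P$ is continuous in
$W_0$. We set
\[
p_*=\max_{0\le W_0\le1}|p(W_0)|\le\max|\Phi'|=\frac{2}{3\sqrt3}.
\]

This number is positive. Indeed, $E=P^2/2-(z-1)z^{-3}\Phi(W)$ has derivative
$(2z-3)z^{-4}\Phi(W)$, so it is nondecreasing for $z\ge3/2$. As $W_0\to0$ we have
$W/W_0\to z^2$ and $E/W_0^2\to(z-1)(z-2)$ on bounded intervals. For small $W_0>0$
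it follows that $P>0$ on $(1,3]$ and $E(3)>0$. Therefore
\begin{equation}\label{small}
P>0\ \text{ on }(1,\infty)\quad\text{and}\quad p(W_0)>0\qquad\text{for small }W_0>0 .
\end{equation}

The natural parameters are
\[
\lambda=\frac{\alpha B^2\ln B}{4K^2},\qquad \xi=\frac{Bx_h}{4Kp_*}.
\]

\begin{theorem}\label{t:region}
For each $\delta\in(0,1)$ there are $B_\delta$ and $C_\delta$ such that the
following holds for all $B\ge B_\delta$, $\alpha>0$ and $x_h>0$.

(a) If $\xi^2+\lambda\ge1+\delta$, there is no black hole of baryon number $B$.

(b) If $\xi^2+\lambda\le1-\delta$, there are at least two, and one of them has
$a\le C_\delta Bx_h$.
\end{theorem}

Thus the critical coupling, and the maximal radius at fixed $\lambda<1$, satisfy
\begin{equation}\label{laws}
\alpha_{\max}(B)\sim\frac{4K^2}{B^2\ln B},\qquad
x_{h,\max}\sim\frac{4Kp_*}{B}\sqrt{1-\lambda}\qquad(B\to\infty).
\end{equation}

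\begin{theorem}\label{t:beta}
Every black hole has $0<\beta<1$. For each $\varepsilon>0$ there is
$C_\varepsilon$ such that every black hole with $B\ge1$ satisfies
\[
|1-\beta^2-\lambda|\le\varepsilon\lambda+C_\varepsilon\,\alpha\,(1+a^2/x_h^2).
\]
\end{theorem}

For the solutions with $a\le C_\delta Bx_h$ in Theorem~\ref{t:region}(b), the
last term is $O(\lambda/\ln B)$. Along any branch formed of such solutions,
uniformly as $B\to\infty$,
\begin{equation}\label{bind}
1-\beta^2=(1+o(1))\,\lambda,\qquad
E_{\rm bind}=-(1+o(1))\,\frac{r_\triangle}{2G}\big(1-\sqrt{1-\lambda}\,\big).
\end{equation}

\begin{theorem}\label{t:cross}
There are constants $0<\rho_1<\rho_2$ such that for every sufficiently small
$\alpha$ there is $B>1$ with the following properties. The lower and upper
solutions of baryon numbers $1$ and $B$ exist for all
$0<x_h\le\rho_2\sqrt\alpha$. For both $Y=\kappa$ and $Y=M_\triangle$,
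\begin{align*}
&Y_1^+<Y_B^- &&\text{at }x_h=\rho_1\sqrt\alpha,\\
&Y_1^+>Y_B^-\ \text{ and }\ Y_1^+>Y_B^+ &&\text{at }x_h=\rho_2\sqrt\alpha .
\end{align*}
\end{theorem}

\subsection{Consequences for the conjectures}

Conjectures {\bf 1}, {\bf 2} and {\bf 4} follow from $\beta<1$. This inequality
is a case of Visser's bound \cite{Visser} and was also noted in \cite{Nielsen}.
Equation~\eqref{bind} gives the size of the deficit. Conjecture {\bf 5} follows
from $\beta>0$, for every $\alpha$ and $B$.

Conjecture {\bf 3} is false under every numbering of the branches. By
Theorem~\ref{t:cross}, the same two branches in the same theory come in one order
at one radius and in the opposite order at another. The last inequality of that
theorem shows that the increase with $B$ along the upper branches, observed in
\cite{Nielsen} for $B\le3$, is not a general law either.

A weaker statement survives. Fix $\varepsilon,\delta>0$ and consider the branches
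in \eqref{bind}. When $B$ is large and $B'\ge(1+\varepsilon)B$, the branch $B'$
has smaller surface gravity and horizon mass than the branch $B$.

\subsection{The region far from the core}

We first bound the number of turns that $F$ makes at small radii, where gravity
may be strong.

\begin{lemma}\label{l:turns}
(i) The supremum of $\alpha q^2+\alpha V+1-N$ over $Rx_0\le x\le1$ tends to zero
as $R\to\infty$, uniformly over tame solutions.

(ii) There are universal $c_0\in(0,1)$ and $C$ such that every tame solution
obeys
\[
|F(y)|\le C\big(1+y^2J(y)^2/A(y)^2\big)\qquad\text{for }x_h\le y\le\max(x_0,c_0).
\]
\end{lemma}
\begin{proof}
(i) Clearly $\alpha V\le3\alpha/x^2\le R^{-2}$. Let
$\gamma=\sqrt\alpha\,|J(x)|/A(x)$, which we may take to be nonzero, and let
$y_0=C_1\sqrt\alpha/\gamma$ with $C_1$ large. If $y_0\ge x$, then
$\gamma\le C_1/R$. Otherwise \eqref{J} gives $|J|\ge|J(x)|/2$ on
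$[\max(y_0,x_h),x]$. This forces $y_0>x_h$. Integrating \eqref{thetaA} over
$[y_0,x]$, with $N\le1$, gives $1\ge c\gamma^2\ln(\gamma R/C_1)$. In both cases
$\gamma\to0$ uniformly, and $\alpha q^2\le C\gamma^2$ by \eqref{tame}. For $1-N$,
integrate $[x(1-N)]'=\alpha(U^2+V)$ from $\sqrt R\,x_0$.

(ii) Call an interval a \emph{passage} if $F$ runs on it from one multiple of
$\pi$ to an adjacent one, with $s\ne0$ in the interior. On an interval containing
$k$ passages, $F$ changes by at most $(k+2)\pi$.

We first show that $|F|\le C_R$ for $x\le Rx_0$, for each fixed $R$. If
$x_h\ge4\sqrt\alpha$, this follows from \eqref{near} and $\theta'=q/L+\theta_x$.
Otherwise $Rx_0\le8R\sqrt\alpha$. By \eqref{unit} every passage ends at a radius
$x\ge c\sqrt\alpha$. Also by \eqref{unit}, each $\tau$-interval $[i,i+1]$ contains
at most $C_R$ ends with $x\le Rx_0$, since $\cos F$ changes by $2$ in a passage.

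At an end with $\tau\ge2$ we have $Q\ge0$, so $\nu\ge1/12$. As $\dot\nu\le1/2$,
it follows that $\nu\ge1/24$ on the preceding $\tau$-interval of length $1/12$.
There $\ln x$ grows by at least $1/288$. All the ends under consideration lie in
$[c\sqrt\alpha,8R\sqrt\alpha]$, so at most $C_R$ intervals $[i,i+1]$ contain one.
This proves the claim.

Now use (i) and \eqref{Q} to fix $R$ and $c_0$ so that on $[Rx_0,c_0]$
\[
\alpha q^2\le\tfrac12,\qquad \alpha V\le1,\qquad xS'/S+xL'/L\le\tfrac14 .
\]
Let $H=\tilde J^2-L^2S^2V$. We differentiate using \eqref{Jt} and \eqref{omega}.
The terms $L^2S^2V_FF'$ cancel, and
\[
(xH)'=\tilde J^2+L^2S^2\Big[\frac{2s^4}{x^2}
-\Big(1+\frac{2xS'}{S}+\frac{2xL'}{L}\Big)V\Big]
+O\big(A^2\omega+Ax\omega|\tilde J|\big).
\]
Since $\tilde J=LSU+O(A)$, this gives
\[
(xH)'\ge L^2S^2\Big(\frac{U^2}4+\frac{s^4}{2x^2}\Big)-CA^2\omega
\ge c\,\frac{A^2}{x}\,|s|^3|F'|-CA^2\omega .
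\]
Suppose that $[Rx_0,y]$ contains $k\ge1$ passages, with $y\le c_0$. At the start
of the first one $H\ge0$. The function $A$ increases, while $A^2/x$ decreases
because $\alpha q^2\le1/2$. Each passage contributes at least $4/3$ to
$\int|s|^3|F'|$. Integration gives
\[
ckA(y)^2/y\le yH(y)+CA(y)^2\le2yJ(y)^2+CA(y)^2 ,
\]
which proves (ii).
\end{proof}

From now on we rescale time so that $A(X_0)=1$, and we put $j=|J(X_0)|$.

\begin{lemma}\label{l:outer}
Consider a sequence of tame solutions.

(i) If $j$ is bounded, then $1-A(y)^2=O(\alpha/y^2)$ for $x_0\le y\le X_0$. If the
solutions are black holes, then $B$ is bounded.

(ii) If $j\to\infty$, then $x_0=O(1/j)$ and $\alpha j^2\ln j=O(1)$. Moreover
\begin{align}
1-A(y)^2&=\tfrac14(1+o(1))\,\alpha j^2\ln j+O(\alpha/y^2)
&&\text{if }x_0\le y=O(1/j),\label{redshift}\\
\frac{|F(X)|}{\pi j}&\to\int_0^X\frac{\d x}{L^2}
&&\text{for each fixed }X\ge X_0.\label{count}
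\end{align}
If the solutions are black holes, then $B/j\to K$.
\end{lemma}
\begin{proof}
By \eqref{tame}, $A$ is bounded on $[x_h,X]$ for fixed $X$. So \eqref{J} gives
\begin{equation}\label{const}
|J(x)-J(X_0)|\le C_X/x\qquad(x_h\le x\le X).
\end{equation}

(i) Here $|J|\le C/x$ for $x\le X_0$. The first claim follows from \eqref{thetaA}
and \eqref{tame}. On $[\max(x_0,c_0),X_0]$ we have $A\ge c$ by \eqref{tame}, so
$\theta'$ is bounded there. Lemma~\ref{l:turns} bounds $F$ at the left end of
this interval, and \eqref{tail} bounds its change beyond $X_0$.

(ii) Since $J(x_h)=0$, \eqref{const} gives $x_h=O(1/j)$. It also gives
$j/2\le|J|\le2j$ on $[C_1/j,X_0]$ for large $C_1$. Integrating \eqref{thetaA} with
$N\le1$ shows that $\alpha j^2\ln j=O(1)$. Hence $\alpha j^2\to0$, and we may
assume $x_0\le C_1/j$.

On $[(\ln j)/j,\,1/\ln j]$ we have $|J|/j\to1$, $L^2\to8$ and $N\to1$ uniformly,
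the last by Lemma~\ref{l:turns}(i). This interval contributes
$\frac14(1+o(1))\alpha j^2\ln j$ to $\int_y^{X_0}(A^2)'$. The remaining radii
above $1/j$ contribute $O(\alpha j^2\ln\ln j)$. Below $1/j$ we have
$|J|\le C/x$, and the contribution is $O(\alpha/y^2)$. This proves
\eqref{redshift}.

Put $y_1=j^{-3/4}$. On $[C_1/j,X_0]$ the derivative $(A^2)'$ lies between two
constant multiples of $\alpha j^2/x$. Hence
\[
1-A(y_1)^2\le C\alpha j^2\ln j\le C'A(y_1)^2 ,
\]
so $A(y_1)\ge c$. Lemma~\ref{l:turns}(ii) now gives $|F(y_1)|=O(\sqrt j)$.

On $[y_1,X]$ we have $J/J(X_0)\to1$ uniformly and $AN\ge c$, so $|q|\le Cj$.
Since $\alpha j^2\to0$, the field equations give $A\to1$ and $N\to1$ at each
fixed $x>0$. Dominated convergence in the first equation of \eqref{thetaA} proves
\eqref{count}. For black holes, \eqref{tail} gives
\[
|F(\infty)-F(X)|\le24|U(X)|=(24+o(1))\,j/L(X).
\]
Letting $X\to\infty$ shows that $B/j\to K$.
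\end{proof}

\subsection{The core}

The next estimate is uniform in the horizon radius, even when
$x_h\ll\sqrt\alpha$.

\begin{lemma}\label{l:local}
There is a universal $z_0\in(0,1)$ with the following property. Let $b\ge1$,
$\alpha b^2\le1$ and $0<a\le bx_h<z_0$. Then the solution is regular on
$[x_h,z_0/b]$, and $0<q\le Cb^2x$ there. If $a=bx_h$, then $F/(bx)$ and $F'/b$
both equal $1+O(b^{-2}+b^2x^2)$ on this interval.
\end{lemma}
\begin{proof}
Put $v=F/x$, $w=xv'/v$ and $\eta=1/(1+2v^2)$, so that $F'=v(1+w)$. Work on the
maximal subinterval starting at $x_h$ on which $-1<w<3$ and $|\ln(v/v_h)|<5$. The
Skyrme equation at $x_h$ gives $w_h=\eta_h+O(b^2x_h^2)$, so this interval is not
empty for small $z_0$. On it
\[
F\le Cbx,\qquad 0<q\le Cb^2x,\qquad \alpha(q^2+V)\le Cb^2x^2 .
\]
Hence $N=(1-x_h/x)(1+O(b^2x^2))$, which is positive for $x>x_h$.

The Skyrme equation reads
\[
NuF''+(1-N-\alpha V)\frac{uF'}x+2xNF'+\sin2F\Big(NF'^2-1-\frac{s^2}{x^2}\Big)=0 .
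\]
Dividing by $uv/x$ and expanding the sines gives
\[
Nxw'+\big[1+2N+(2-\eta)Nw\big]w=\eta\,\frac{x_h}{x}+\mathcal R,\qquad
|\mathcal R|\le C_1b^2x^2 .
\]
The square bracket is at least $1$, and $\eta\le\bar\eta:=\min(1,e^{10}/v_h^2)$.
We claim that
\[
-2C_1b^2x^2<w<2\bar\eta\sqrt{x_h/x}+2C_1b^2x^2 .
\]
This holds at $x_h$. At a first contact with the upper bound, the left side of
the equation for $w$ would be at least $\bar\eta\sqrt{x_h/x}+2C_1b^2x^2$. At a
first contact with the lower bound it would be at most $-2C_1b^2x^2$. Both are
impossible.

Integration gives $|\ln(v/v_h)|\le4\bar\eta+C_1b^2x^2$. If $C_1z_0^2<1/2$, these
bounds strictly improve the assumed ones. They therefore hold up to $z_0/b$, and
the lemma follows.
\end{proof}

We use two kinds of sequences of horizon data, with $0<a<\pi/2$. Each comes with
a scale $b\to\infty$ such that $\alpha b^2\to0$:
\[
\text{type I: }\ b=1/x_h,\quad a\to a_0;\qquad\qquad
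\text{type II: }\ a=bx_h\to0 .
\]
Their solutions are eventually tame. For type I this is because
$x_h\ge4\sqrt\alpha$. For type II it is because Lemma~\ref{l:local} carries the
solution beyond $x_0$.

\begin{lemma}\label{l:match}
Along a subsequence of a sequence of either type, there are numbers $p$ and $A_*$
such that
\begin{equation}\label{match}
A_h\to A_*,\qquad \frac{J(X_0)}{4b}\to pA_*,\qquad
\tfrac14\alpha j^2\ln(2+j)\to1-A_*^2 .
\end{equation}
For type I, $p=p(1-\cos a_0)$. In this case $2\theta$ and $J/(4bA_h)$, as
functions of $z=bx$, converge uniformly on bounded intervals to the solution
$(W,P)$ of \eqref{core}.

For type II, $p\ge p_0$ with a universal $p_0>0$. If also $A_*>0$, then for each
fixed $X$ we eventually have $F'>0$ on $[x_h,X]$.
\end{lemma}
\begin{proof}
As $x\to0$ we have, uniformly in $F$,
\[
2\theta\to W:=\int_0^F|\sin\phi|\,\d\phi,\qquad
\frac{Ls^2\sin2F}{4\sqrt u}\to s|s|\cos F=\Phi'(W).
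\]

For type I, \eqref{near} gives $|q|\le Cbz$. On bounded $z$-intervals it follows
that $A/A_h\to1$ and $N/(1-1/z)\to1$, and that $2\theta$ is uniformly Lipschitz.
Take a uniformly convergent subsequence. By \eqref{Jint}, $J/(4bA_h)$ converges
uniformly to $P=\int_1^z\Phi'(W)z^{-2}\d z$. By \eqref{thetaA} the limit solves
\eqref{core}.

For type II, fix a small universal $z_1\le z_0$. Lemma~\ref{l:local}, \eqref{J}
and \eqref{tame} give $|q|\le Cb$ on bounded intervals of $z\ge z_1$. There
$A/A_h\to1$ and $N\to1$. As before, a subsequence converges to a solution of
\[
\d W/\d z=P,\qquad \d P/\d z=\Phi'(W)/z^2 .
\]
For this system $P^2-2\Phi/z^2$ is nondecreasing. At $z_1$, Lemma~\ref{l:local}
gives $W=\frac12z_1^2+O(z_1^4)$ and $P=z_1+O(z_1^3)$. So
$P^2-2\Phi/z^2\ge z_1^2/4$, and $P\ge p_0:=z_1/2$ for all $z\ge z_1$.

In both cases let $p=P(\infty)$, and assume $A_h\to A_*$. By \eqref{const},
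$|J(X_0)-J(R/b)|\le Cb/R$. Letting $R\to\infty$ after taking the limit along the
sequence proves the second relation in \eqref{match}. In particular $j=O(b)$.
Pass to a subsequence on which $j$ is bounded or tends to infinity.
Lemma~\ref{l:outer} with $y=2/b$ then gives the third relation.

For the last claim, $pA_*>0$ and \eqref{const} give $J>0$ on $[R/b,X]$ when $R$
is large. On $[x_h,R/b]$ we use Lemma~\ref{l:local} and $P\ge p_0$.
\end{proof}

\subsection{Shooting}

Fix $\alpha$ and $B\ge1$, and let $0<x_h<\sqrt2$. We say that $(x_h,a)$
\emph{overshoots} if its solution is regular, with $F'>0$, up to and including a
finite radius at which $F=B\pi$. Let $\mathcal O$ be the set of such data. Let
$\mathcal C$ be the union of $\mathcal O$ with the data of the monotone black
holes of baryon number $B$.

\begin{lemma}\label{l:shoot}
(i) In $(0,\sqrt2)\times[0,\pi/2]$ the set $\mathcal O$ is open and $\mathcal C$
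is closed. If $(x_h,a_*)$ overshoots, then the lower and upper solutions exist
and $a^-<a_*<a^+$.

(ii) Let $x_h\ge4\sqrt\alpha$, and suppose only that the solution with $a=a_*$
reaches $|F|=B\pi$ at a finite radius. Then there are black holes of baryon
number $B$ with $a<a_*$ and with $a>a_*$.
\end{lemma}
\begin{proof}
(i) Openness follows from continuous dependence, since $N'(x_h)$ and $F'(x_h)$
are positive. Take a convergent sequence in $\mathcal C$, and let $T_m\le\infty$
be the value of $\tau$ at which $F=B\pi$. We may assume $T_m\to T$. By
\eqref{ric}, $|\dot F|\le|U|$ is uniformly bounded, so $T>0$. The same bounds show
that the solution of \eqref{tau} with the limiting data exists for all finite
$\tau\le T$. It satisfies $\nu\ge0$, $U\ge0$ and $F\le B\pi$.

Suppose that $T=\infty$ and that $x$ has a finite limit $x_\infty$. All variables
and their derivatives are then bounded for $\tau\ge1$. Since $x$ and $F$
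converge, $\nu$, $U$, $\dot\nu$ and $\dot U$ tend to zero. Thus $\alpha V\to1$ and
$V_F\to0$, so the limit $F_\infty$ has $\cos F_\infty=0$.

Put $\zeta=F-F_\infty$ and $\psi=x_\infty U/\sqrt{x_\infty^2+2}$. Choose a late
$\tau$-interval of any prescribed length, and then take $m$ large. On that
interval the $m$th solution obeys
\[
\dot\zeta=\psi,\qquad \dot\psi=-\Omega^2\zeta-\sigma\psi,\qquad
\Omega^2=\frac{2(x_\infty^2+1)}{x_\infty^2+2}>1,
\]
up to errors that are arbitrarily small multiples of $|\zeta|+|\psi|$. By
\eqref{ric}, $0\le\sigma\le2+o(1)$. So the form
$\psi^2+\sigma\zeta\psi+\Omega^2\zeta^2$ is uniformly positive definite, and the
vector $(\zeta,\psi)$ rotates at a rate bounded away from zero. This contradicts
$\psi>0$.

Hence $x\to\infty$ if $T=\infty$. In that case Lemma~\ref{l:tail}, applied to the
sequence, gives in the limit
\begin{equation}\label{limit}
Q\ge0,\qquad |B\pi-F|\le24\sqrt Q\qquad(x>3).
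\end{equation}
This excludes a constant $F$. If $T<\infty$, then $F(T)=B\pi$, and again $F$ is
not constant. So $0<a<\pi/2$.

We next check that the limit is regular and monotone. At a zero of $U$ in $(0,T)$
we would have $\dot U=0$, hence $V_F=0$. At a finite $T$ we also have $V_F=0$. A
zero of $U$ at either kind of point would make $F$ constant by uniqueness. So
$U>0$. At a zero of $\nu$ in $(0,T)$, \eqref{constraint} would give $\dot\nu<0$,
which is impossible. At a finite $T$ we have $Q\ge0$, so $\nu>0$ by
\eqref{constraint}.

Finally, suppose $\alpha V_h=1$. Then $F-a\sim c\tau^2$ and $x-x_h=o(\tau^2)$.
This gives $\alpha V>1$, and hence $\nu<0$, for small $\tau>0$. So
$\alpha V_h<1$.

The limiting data therefore overshoot if $T<\infty$. If $T=\infty$ they give a
monotone black hole of baryon number $B$, by \eqref{limit} and
Lemma~\ref{l:tail}. So $\mathcal C$ is closed. At fixed $x_h$, its least and
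greatest elements lie in $(0,\pi/2)$ and cannot belong to the open set
$\mathcal O$. They are $a^-$ and $a^+$.

(ii) Now every solution extends to infinity with $N>0$. The values of $a$ for
which $|F|$ reaches $B\pi$ form an open subset of $(0,\pi/2)$, because $F'\ne0$
at a zero of $s$. Approach its infimum or its supremum from within the set. The
radii at which $|F|=B\pi$ must tend to infinity. So \eqref{limit} holds in the
limit, possibly with $-B\pi$ in place of $B\pi$. By Lemma~\ref{l:tail} the limit
is a black hole of baryon number $B$.
\end{proof}

Since $\mathcal C$ is closed, $a^\pm$ are semicontinuous in $x_h$. Also, $\beta$
is a pointwise limit of continuous functions of the data. So $\beta^\pm$ are
measurable, and \eqref{Mh} is defined for the lower and upper solutions.

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:region}]
(a) Take any sequence of black holes with $B\to\infty$. By Lemma~\ref{l:outer},
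$j\to\infty$ and $B/j\to K$, and $\xi$ and $\lambda$ are bounded. Pass to a
subsequence with $\xi\to\xi_0$, $\lambda\to\lambda_0$ and $a\to a_0$. Then
$\frac14\alpha j^2\ln j\to\lambda_0$. Equation~\eqref{redshift} with
$y=\max(x_0,1/j)$ gives $\lambda_0\le1$.

If $\xi_0>0$, the sequence is of type I, and \eqref{match} gives
\[
p_*\xi_0=\lim\frac{jx_h}{4}=|p|\sqrt{1-\lambda_0}\le p_*\sqrt{1-\lambda_0}.
\]
So $\xi_0^2+\lambda_0\le1$ in all cases, which proves (a).

(b) Take any sequence of parameters with $B\to\infty$, $\xi\to\xi_0$,
$\lambda\to\lambda_0$ and $\xi_0^2+\lambda_0\le1-\delta$. It suffices to find,
along a subsequence, values $a_*=O(Bx_h)$ to which Lemma~\ref{l:shoot} applies.
The uniform constants $B_\delta$ and $C_\delta$ then exist by contradiction.

If $\xi_0>0$, choose $a_*$ with $|p(1-\cos a_*)|=p_*$. This gives a sequence of
type I. If $\xi_0=0$, choose $b=M_\delta B$ and $a_*=bx_h$, where the constant
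$M_\delta$ satisfies $(4Kp_0M_\delta)^{-2}<\delta$. This gives a sequence of type
II. With $p$ from Lemma~\ref{l:match}, put $\gamma=\lim4K|p|b/B$. In the first
case $\gamma=1/\xi_0$, and in the second $\gamma^{-2}<\delta$. In both,
$\gamma^{-2}+\lambda_0<1$.

By \eqref{match}, $Kj/B\to\gamma A_*$ and $1-A_*^2=\gamma^2A_*^2\lambda_0$. Hence
$A_*>0$ and
\[
\lim\frac{Kj}{B}=(\gamma^{-2}+\lambda_0)^{-1/2}>1 .
\]
By \eqref{count}, eventually $|F(X)|>B\pi$ for some large fixed $X$. For type I
we apply Lemma~\ref{l:shoot}(ii). For type II the data overshoot, by the last
claim of Lemma~\ref{l:match}, and we apply Lemma~\ref{l:shoot}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:beta}]
The bounds $0<\beta<1$ follow from \eqref{beta} and Lemma~\ref{l:nondeg}. Suppose
that the estimate fails for some $\varepsilon$. Then there is a sequence of black
holes, indexed by $m\to\infty$, with
\begin{equation}\label{contra}
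|1-\beta^2-\lambda|>\varepsilon\lambda+m\,\alpha(1+a^2/x_h^2).
\end{equation}
We may assume that $j$ is bounded or that $j\to\infty$. By Lemma~\ref{l:outer},
$\lambda=O(\alpha)$ in the first case. In the second,
$\lambda\sim\frac14\alpha j^2\ln j=O(1)$ and $\alpha j^2=o(\lambda)$. The left
side of \eqref{contra} is thus bounded. So $b=\max(1,j,a/x_h)$ satisfies
$\alpha b^2\to0$.

Put $y=\max(z_0/b,2x_h)$. Eventually $x_0\le y\le X_0$, and $y=O(1/j)$ if
$j\to\infty$. On $[x_h,y]$ we have $|q|\le Cx/y^2$. This follows from
Lemma~\ref{l:local} if $y=z_0/b$, and from \eqref{near} if $y=2x_h$. Hence
$\ln(A(y)/A_h)=O(\alpha b^2)$. Also $\alpha V_h=O(\alpha b^2)$, and
$\ln A(\infty)=O(\alpha j^2)$ by \eqref{tail}. Lemma~\ref{l:outer} now gives, in
both cases,
\[
1-\beta^2=1-A(y)^2+O(\alpha b^2)=(1+o(1))\lambda+O\big(\alpha(1+a^2/x_h^2)\big).
\]
This contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cross}]
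Fix $a_1\in(0,\pi/2)$ so small that \eqref{small} holds for $W_0=1-\cos a_1$. The
corresponding $W$ exceeds $2$ at a finite $z$. There is therefore $\rho_1>1$ such
that $(x_h,a_1)$ overshoots for $B=1$ whenever $x_h$ is small enough and
$x_h\ge\rho_1\sqrt\alpha/2$. Otherwise a sequence of type I would contradict the
convergence in Lemma~\ref{l:match}. Near $z=1$ the condition $F'>0$ is automatic,
by \eqref{flux}, since $0<F<\pi/2$ there.

Define $d$ and $\lambda_0$ by
\[
8d=\rho_1^{-2}\sin^4a_1,\qquad \sqrt{1-\lambda_0}=1-2d ,
\]
and let $B$ be the largest integer with $\lambda\le\lambda_0$. As $\alpha\to0$ we
have $B\to\infty$, $\lambda\to\lambda_0$ and, because of the logarithm,
$\alpha B^2\to0$.

Fix any $\rho_2>\rho_1$. Then $\xi\to0$ uniformly for
$0<x_h\le\rho_2\sqrt\alpha$. The type II argument in the proof of
Theorem~\ref{t:region}(b), with $\delta=1-\lambda_0$, shows that
$a=M_\delta Bx_h$ overshoots for $B$ throughout this range when $\alpha$ is
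small. It then also overshoots for baryon number $1$. So all four solutions
exist, and $a_B^-<M_\delta Bx_h$. By Theorem~\ref{t:beta},
\begin{equation}\label{flat}
\beta_B^-\to1-2d,\qquad 2GM^-_{\triangle,B}/r_\triangle\to1-2d ,
\end{equation}
uniformly on the range.

For $\rho_1\sqrt\alpha/2\le x_h\le\rho_1\sqrt\alpha$ we have $a_1^+>a_1$. Hence
$\beta_1^+\le1-\alpha V_h<1-8d$. At smaller radii $\beta_1^+<1$. So
$2GM^+_{\triangle,1}/r_\triangle<1-4d$ at $x_h=\rho_1\sqrt\alpha$. Together with
\eqref{flat} this gives the first pair of inequalities.

By Theorem~\ref{t:beta} there is a constant $\rho$ with the following property.
If $\alpha$ is small and $x_h\ge\rho\sqrt\alpha$, then every black hole of baryon
number $1$ has $\beta>1-d/2$, and every black hole of baryon number $B$ has
$\beta<1-3d/2$. Choose $\rho_2>\max(\rho_1,2\rho/d)$. Since $0<\beta<1$, the
average of $\beta$ over $(0,\rho_2\sqrt\alpha)$ exceeds $1-d$ for baryon number
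$1$, and is below $1-d$ for baryon number $B$. This gives the remaining
inequalities.
\end{proof}

The crossing is not caused by possible jumps in $a^\pm(x_h)$. The estimates hold
for every solution of baryon number $B$ below the line $a=M_\delta Bx_h$, and for
every solution of baryon number $1$ above the line $a=a_1$. Over
$[\rho_1\sqrt\alpha/2,\rho_2\sqrt\alpha]$, the corresponding compact sets
$\mathcal C\setminus\mathcal O$ separate these lines from $a=0$ and $a=\pi/2$
respectively. A compact set that separates the top of a rectangle from its bottom
contains a connected subset joining the other two sides. So there are two
connected families of black holes whose surface gravities exchange order.

\section{Conclusions}

For large baryon number, Skyrme black holes exist in the region
$\xi^2+\lambda<1$, up to an error that tends to zero. The limit on the coupling is
a redshift effect. The proof of Lemma~\ref{l:outer} shows that $N\to1$ at every
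fixed radius, while for the solutions in \eqref{bind} the factor $A_h/A(\infty)$
falls to $\sqrt{1-\lambda}$. The binding energy can therefore be almost the whole
mass of the bare black hole, although the surrounding Skyrmion is far from
compact.

This also explains why the ordering conjecture fails. A heavy, extended soliton
lowers $\beta$ by a nearly constant factor. A light, compact one lowers it
strongly for small horizons and hardly at all for larger ones. A theory that
contains both admits no single ordering, whether by soliton mass or otherwise.

Some questions remain. We have not shown that there are exactly two monotone
solutions or that they form smooth curves, and we have not studied their
stability or the soliton mass difference formula of \cite{ACS}. Monotonicity
between consecutive lower branches is open. Our thresholds for large $B$ and
small $\alpha$ are not explicit, so the results do not conflict with the
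numerical findings at low $B$. It would be useful to locate the first crossing,
and to know whether the logarithm persists without spherical symmetry.

\end{document}
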